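\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\Log{\operatorname{Log}}
\def\tE{\widetilde E}
\def\bs{\bigskip}
\def\ms{\medskip}
\def\noi{\noindent}

\begin{document}

\title[Hyperbolicity of affine varieties]
{Hyperbolicity of affine varieties and a question of Lang}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noi{\bf Abstract} {\it We construct, in every dimension at least three, a smooth affine variety which is complete Kobayashi hyperbolic and is not hyperbolically embedded in any compact complex space. This settles the part of a question of Lang which compares Kobayashi hyperbolicity with hyperbolic embeddability. The dimension is optimal, since we also prove that every Brody hyperbolic smooth affine surface is hyperbolically embedded in its log canonical model. Completeness of the examples comes from an inequality of Landau type, valid on all Brody hyperbolic closed subvarieties of algebraic tori.}

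\bs
\begin{center}
{\bf \S0 Introduction}
\end{center}

Our aim is to decide whether a Kobayashi hyperbolic affine variety always has a compactification in which it is hyperbolically embedded. The following notions are involved.

\begin{defi}
Let $U$ be a complex algebraic variety with Kobayashi pseudodistance $d_U$. We call $U$\\
(a). Brody hyperbolic if every holomorphic map $\bC\to U$ is constant,\\
(b). Kobayashi hyperbolic if $d_U$ is a distance,\\
(c). complete hyperbolic if $d_U$ is a complete distance,\\
(d). hyperbolically embeddable if it is Zariski open and hyperbolically embedded in some projective variety.\\
Here a locally closed subspace $U$ of a compact complex space $Y$ is hyperbolically embedded if $\liminf d_U(p_j,q_j)>0$ whenever $p_j,q_j\in U$ converge to distinct points of $Y$.
\end{defi}

Both (c) and (d) imply (b), and (b) implies (a). By Brody's theorem [Br] the four conditions agree for projective varieties. They differ for quasi-projective varieties, and the classical examples come from deleting sets of codimension two. That construction does not produce affine varieties, and Lang asked which of (a), (b) and (d) are equivalent in the affine case (see the introduction of [JL]). Our main result is that (d) does not follow from (b), or even from (c).

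\begin{theo}
Let $Q=x^2+xy+y^2+sx-1$ and
$$U=\{(s,x,y)\in\bC^3:\ s(s^2-1)\,xy\,Q\neq0\}.$$
For $n\geqslant3$, the smooth affine variety $U_n=U\times(\bC\setminus\{0,1\})^{n-3}$ has the following properties.\\
(a). $U_n$ is complete hyperbolic.\\
(b). $U_n$ is not hyperbolically embedded in any compact complex space.
\end{theo}

Completeness of the complement of a divisor is usually deduced from a hyperbolic embedding. Part (a) is instead a case of the next theorem, which involves no compactification. For $x\in(\bC^*)^N$ put $\Log x=(\log|x_1|,\dots,\log|x_N|)$. For a map $f$ from the unit disc $\Delta$ to $(\bC^*)^N$ put $f'/f=(f_1'/f_1,\dots,f_N'/f_N)$.

\begin{theo}
For a closed subvariety $X\subset(\bC^*)^N$, possibly singular, the following are equivalent.\\
(a). $X$ contains no translate of a subtorus of positive dimension.\\
(b). $X$ is Brody hyperbolic.\\
(c). $X$ is complete hyperbolic.\\
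(d). There is a constant $C$ such that every holomorphic map $f:\Delta\to X$ satisfies
$$|(f'/f)(0)|\leqslant C\,(1+|\Log f(0)|).$$
\end{theo}

For the curve $x_1+x_2=1$, part (d) is Landau's inequality for functions omitting $0$ and $1$. Our third result shows that there is no smooth example of lower dimension.

\begin{theo}
Let $U$ be a Brody hyperbolic smooth affine surface.\\
(a). $U$ is of log general type, and is a Zariski open subset of its log canonical model $S$.\\
(b). $U$ is hyperbolically embedded in $S$.\\
(c). $U$ is complete hyperbolic.
\end{theo}

Thus the four conditions of Definition 1 are equivalent for smooth affine surfaces. We record two consequences.

\begin{coro}
All Kobayashi hyperbolic smooth affine varieties of dimension $n$ are hyperbolically embeddable if and only if $n\leqslant2$. The same holds for complete hyperbolic ones.
\end{coro}

\begin{coro}
Let $D\subset\bP^n$ be a union of finitely many hyperplanes in arbitrary position, or a hypersurface containing $n+1$ hyperplanes without a common point. If $\bP^n\setminus D$ is Brody hyperbolic, then it is complete hyperbolic.
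\end{coro}

One part of Lang's question is not settled here. Outside the cases covered by Theorems 2 and 3, we do not know whether a Brody hyperbolic affine variety must be Kobayashi hyperbolic.

\ms
The closest earlier work is that of Javanpeykar and Levin [JL]. Using symmetric products of curves, they found a smooth affine threefold which is Brody hyperbolic and not hyperbolically embeddable, and they describe this as a partial answer to Lang's question. Their obstruction, like ours, comes from entire curves in the boundary, in the spirit of Zaidenberg's converse [Za] to the criterion of Green [Gr]. In our example such a curve would have to be contracted, and this is impossible because it moves out of the boundary.

Theorem 2 belongs to the line of work begun by Bloch and Cartan (cf. [L], Chapter VIII). The complement of $2n+1$ hyperplanes in general position was treated by Green [Gr], and with explicit estimates by Cherry and Eremenko [CE]. Kobayashi hyperbolicity of $X$ under hypothesis (a) follows from Yamanoi's work [Y] on subvarieties of semi-abelian varieties. What Theorem 2 adds is the inequality (d) and completeness. Our proof is independent of [Y]. It combines Borel's elimination argument with limits of normalized subharmonic functions, a device due to Eremenko and Sodin [ES].

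The proof of Theorem 3 ends with Green's argument, carried out in orbifold charts. Lu and Zhang [LZ] and Svaldi [Sv] derived positivity of log canonical divisors from hyperbolicity of the open part and of the boundary strata. In Theorem 3 nothing is assumed about the boundary.

\bs
\begin{center}
{\bf \S1 Notation and preliminaries}
\end{center}

We write $\Delta_R=\{z\in\bC:|z|<R\}$. Vectors in $\bC^N$ are measured in the Euclidean norm. We need the following facts about hyperbolic embeddings, the last of which is Kiernan's extension theorem [Ki].

\begin{prop} (cf. [Ko], \S3.3 and \S6.3, or [L], Chapter II)
Let $U$ be a locally closed subspace of a compact complex space $Y$.\\
(a). If $Y\subset\bP^N$, then $U$ is hyperbolically embedded in $Y$ if and only if the Fubini--Study lengths $|f'(0)|$ of the holomorphic maps $f:\Delta\to U$ are bounded.\\
(b). If $U$ is hyperbolically embedded in $Y$ and $Y\setminus U$ is the support of an effective Cartier divisor, then $U$ is complete hyperbolic.\\
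(c). If $U$ is hyperbolically embedded in $Y$ and $D$ is a normal crossing divisor in a complex manifold $M$, then every holomorphic map $M\setminus D\to U$ extends to a holomorphic map $M\to Y$.
\end{prop}

We use Brody's reparametrization in the following form.

\begin{lemm}
Let $X$ be a subset of a complex manifold with a continuous Hermitian metric $\Vert\cdot\Vert$. Suppose that $\Vert f'(0)\Vert$ is unbounded over holomorphic maps $f:\Delta\to X$. Then there are $R_j\to\infty$ and holomorphic maps $g_j:\Delta_{R_j}\to X$ with $\Vert g_j'(0)\Vert=1$ and $\Vert g_j'\Vert\leqslant2$.
\end{lemm}

\noi{\bf Proof} Choose $f_j$ with $\Vert f_j'(0)\Vert\to\infty$. Let $z_j$ maximize $(\frac12-|z|)\Vert f_j'(z)\Vert$ on $|z|\leqslant\frac12$, and put $\rho_j=\Vert f_j'(z_j)\Vert$. Take $R_j=\frac12(\frac12-|z_j|)\rho_j$ and $g_j(z)=f_j(z_j+z/\rho_j)$. \qed

\ms
Now let $U$ be a smooth affine surface. If $U$ is Zariski open in a normal projective surface $S$, then $E=S\setminus U$ has pure dimension one, and we regard it as a reduced divisor. We call $(S,E)$ a {\it model} of $U$ if this pair is log canonical. A simple normal crossing compactification is a model. We use the following results from surface theory.

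\begin{prop}
Let $U$ be a smooth affine surface with a model $(S,E)$.\\
(a). ([Fj], [MS]) If the logarithmic Kodaira dimension $\bar\kappa(U)$ is $-\infty$, then some Zariski open subset of $U$ is the product of a curve with $\bC$.\\
(b). ([KM], 4.15, 4.18 and 5.20) Every $p\in E$ has an analytic neighborhood $V/G$. Here $V\subset\bC^2$ is a ball whose center $0$ lies over $p$, and $G$ is a finite unitary group acting freely on $V\setminus\{0\}$. The preimage $\tE\subset V$ of $E$ is a smooth curve or a pair of smooth curves crossing transversally at $0$. In particular $S$ is $\bQ$-factorial.\\
(c). (cf. [Fn]) If $\bar\kappa(U)\geqslant0$, then finitely many successive contractions of curves $C$ with $(K_S+E)\cdot C<0$ and $C^2<0$ lead to a projective log canonical pair whose log canonical divisor is semi-ample.
\end{prop}

\bs
\begin{center}
{\bf \S2 Subvarieties of algebraic tori}
\end{center}

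Borel's theorem states that $e^{\varphi_1},\dots,e^{\varphi_m}$ are linearly independent if the $\varphi_\lambda$ are entire functions with non-constant pairwise differences (cf. [L], Chapter VII). We first prove an asymptotic version.

Fix sequences $R_j\to\infty$ and $M_j\to\infty$, and consider sequences $b=(b_j)$ with $b_j$ holomorphic on $\Delta_{R_j}$. Let $(*)_{A,r}$ be the condition
$$|b_j|\leqslant e^{AM_j}\ \mbox{ on }\Delta_r\ \mbox{ for all large }j.$$
We call $b$
\begin{itemize}
\item {\it moderate} if for each $r$ there is a real $A$ for which $(*)_{A,r}$ holds,
\item {\it slow} if there is a single $A$ for which $(*)_{A,r}$ holds for all $r$,
\item {\it negligible} if $(*)_{A,r}$ holds for all real $A$ and all $r$.
\end{itemize}
Each class is closed under sums and products, and under differentiation by Cauchy's estimate. The product of a moderate and a negligible sequence is negligible. If $\varphi_j/M_j$ converges locally uniformly to an entire function, then $e^{\pm\varphi_j}$ is moderate and $\varphi_j'$ is slow. If the limit is constant, then $e^{\varphi_j}$ is slow.

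\begin{lemm}
Let $b$ be slow. After passing to a subsequence, either $b$ is negligible or there is a real constant $c$ such that
\begin{equation}\label{slow}
\frac1{M_j}\log|b_j|\to c\quad\mbox{and}\quad\frac{b_j'}{M_jb_j}\to0\qquad\mbox{in }L^1_{\rm loc}(\bC).
\end{equation}
\end{lemm}

\noi{\bf Proof} The functions $u_j=M_j^{-1}\log|b_j|$ are subharmonic or identically $-\infty$. There is an $A$ such that on each disc $u_j\leqslant A$ for large $j$. By the compactness theorem for subharmonic functions ([H], Theorem 4.1.9) and a diagonal argument, a subsequence either tends to $-\infty$ locally uniformly or converges in $L^1_{\rm loc}(\bC)$ to a subharmonic function $u$. In the first case $b$ is negligible. In the second, $u\leqslant A$ on $\bC$, so $u$ is a constant $c$.

In the second case the Riesz measures $\mu_j$ of $u_j$ tend weakly to zero, so $\mu_j(\Delta_r)\to0$ for each $r$. On $\Delta_r$ write $u_j=p_j+H_j$, where $p_j$ is the logarithmic potential of $\mu_j|_{\Delta_r}$ and $H_j$ is harmonic. Since $\log|z|$ and $1/|z|$ are locally integrable, $p_j$ and $\nabla p_j$ tend to zero in $L^1(\Delta_r)$. Hence $H_j\to c$ in $L^1(\Delta_r)$, and so $\nabla H_j\to0$ locally uniformly. As $b_j'/(M_jb_j)=2\,\partial u_j/\partial z$, this proves (\ref{slow}). \qed

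\begin{lemm}
For $1\leqslant\lambda\leqslant m$, let $\varphi_\lambda=(\varphi_{\lambda,j})$ be a sequence such that $\varphi_{\lambda,j}/M_j$ converges locally uniformly to an entire function $\Phi_\lambda$. Assume that $\Phi_\lambda-\Phi_\mu$ is non-constant for $\lambda\neq\mu$. If $b_1,\dots,b_m$ are slow sequences and $\sum_\lambda b_\lambda e^{\varphi_\lambda}$ is negligible, then along a subsequence every $b_\lambda$ is negligible.
\end{lemm}

\noi{\bf Proof} We use induction on $m$. For $m=1$, multiply by $e^{-\varphi_1}$. Let $m>1$, and pass to a subsequence on which each $b_\lambda$ satisfies one of the alternatives of Lemma 2. If some $b_\lambda$ is negligible, we drop that term and apply the induction hypothesis. It remains to exclude the case that every $b_\lambda$ satisfies (\ref{slow}), with a constant $c_\lambda$.

Put $\psi_\lambda=\varphi_\lambda-\varphi_m$. The sequence $F=b_m+\sum_{\lambda<m}b_\lambda e^{\psi_\lambda}$ is negligible, and hence so is
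$$b_mF'-b_m'F=\sum_{\lambda<m}a_\lambda e^{\psi_\lambda},\qquad
a_\lambda=b_mb_\lambda'-b_m'b_\lambda+\psi_\lambda'b_mb_\lambda .$$
The $a_\lambda$ are slow, so by induction $a_1$ is negligible along a subsequence. Omitting the index $j$ on the functions, we have
$$\frac{\psi_1'}{M_j}=\frac{a_1}{M_jb_1b_m}+\frac{b_m'}{M_jb_m}-\frac{b_1'}{M_jb_1}.$$
By (\ref{slow}), $|b_1b_m|\geqslant e^{(c_1+c_m-1)M_j}$ on $\Delta$ outside a set whose area tends to zero. So the first term on the right tends to zero in measure on $\Delta$. The other two do so as well, again by (\ref{slow}). The left side converges to $(\Phi_1-\Phi_m)'$. Hence $\Phi_1-\Phi_m$ is constant, a contradiction. \qed

\bs
\noi{\bf Proof of Theorem 2} The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear. Give $T=(\bC^*)^N$ the continuous Hermitian metric
$$\Vert\xi\Vert_x=\frac{|(\xi_1/x_1,\dots,\xi_N/x_N)|}{1+|\Log x|},$$
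and let $\delta$ be the associated distance. The proper function $\log(1+|\Log x|)$ is $1$-Lipschitz for $\delta$, so $\delta$-bounded sets are relatively compact in $T$.

Assume (d). Composing with automorphisms of $\Delta$ gives $\Vert f'(z)\Vert\leqslant C/(1-|z|^2)$ for all holomorphic $f:\Delta\to X$. Hence $\delta\leqslant Cd_X$ on $X$, and $d_X$ is a distance. As $X$ is closed in $T$, its $d_X$-bounded subsets are relatively compact in $X$. This proves (c).

Finally assume (a), and suppose that (d) fails. Lemma 1 gives maps $g_j:\Delta_{R_j}\to X$. Write $g_j=\exp h_j$ componentwise, with the components of ${\rm Im}\,h_j(0)$ in $[-\pi,\pi]$, and put $M_j=1+|{\rm Re}\,h_j(0)|$. Then
$$|h_j'(0)|=M_j,\qquad |h_j'|\leqslant2(1+|{\rm Re}\,h_j|).$$
Integration along rays gives $1+|{\rm Re}\,h_j(z)|\leqslant M_je^{2|z|}$. After passing to a subsequence, $h_j/M_j$ therefore converges locally uniformly to an entire map $h:\bC\to\bC^N$ with $|h'(0)|=1$. We may also assume that $M_j\to M\in[1,\infty]$.

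The group
$$\Lambda=\{k\in\bZ^N:\ k\cdot h\mbox{ is constant}\}$$
is a proper saturated subgroup of $\bZ^N$. Hence $T_\Lambda=\{\tau\in T:\tau^k=1\mbox{ for all }k\in\Lambda\}$ is a subtorus of positive dimension. Let $P^1,\dots,P^l$ be Laurent polynomials defining $X$. For $\lambda\in\bZ^N/\Lambda$, let $P^i_\lambda$ be the sum of the terms of $P^i$ whose exponents lie in $\lambda$. Under translation by an element of $T_\Lambda$, each $P^i_\lambda$ is multiplied by a constant. So a common zero $x\in T$ of all the $P^i_\lambda$ would give $T_\Lambda x\subset X$, which (a) excludes. By the Nullstellensatz there are Laurent polynomials $A^i_\lambda$ with
\begin{equation}\label{null}
1=\sum_{i,\lambda}A^i_\lambda P^i_\lambda .
\end{equation}
Choose a representative $k_\lambda$ of each class that occurs. The functions $k_\lambda\cdot h$ have non-constant pairwise differences. For each $i$ we have
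\begin{equation}\label{rel}
0=P^i(g_j)=\sum_\lambda b^i_{\lambda,j}\,e^{k_\lambda\cdot h_j},\qquad
b^i_{\lambda,j}=P^i_\lambda(g_j)\,e^{-k_\lambda\cdot h_j}.
\end{equation}
Here $b^i_{\lambda,j}$ is a fixed finite linear combination of functions $e^{k\cdot h_j}$ with $k\in\Lambda$.

Suppose $M<\infty$. Then $g_j\to g=\exp(Mh)$, and the $b^i_{\lambda,j}$ converge to constants. These constants vanish by (\ref{rel}) and Borel's theorem. So all $P^i_\lambda(g)$ vanish, contradicting (\ref{null}).

Suppose $M=\infty$. Then the sequences $b^i_\lambda$ are slow. Applying Lemma 3 to (\ref{rel}) for each $i$ in turn, we find a subsequence along which all $P^i_\lambda(g_j)$ are negligible. The sequences $A^i_\lambda(g_j)$ are moderate. By (\ref{null}) the constant sequence $1$ is then negligible, which is absurd. Hence (d) holds. \qed

\bs
\begin{center}
{\bf \S3 Affine surfaces}
\end{center}

Let $(S,E)$ be a model of a smooth affine surface $U$. For $p\in E$ take the chart $V/G$ of Proposition 2b. Put $e(p)=|G|$ if $\tE$ is smooth, and $e(p)=\infty$ if $\tE$ has two branches. We need the following form of the adjunction formula.

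\begin{lemm}
Let $C\subset S$ be an irreducible curve, and let $\nu:C^\nu\to C$ be its normalization, of genus $\gamma$.\\
(a). If $C\not\subset E$, then $(K_S+E+C)\cdot C\geqslant2\gamma-2+\#\nu^{-1}(E)$.\\
(b). If $C\subset E$, then $(K_S+E)\cdot C=2\gamma-2+\sum_{q\in C^\nu}\bigl(1-1/e(\nu(q))\bigr)$.
\end{lemm}

\noi{\bf Proof} Let $B$ be the reduced divisor with support $E\cup C$, and choose $m$ so that $m(K_S+B)$ is Cartier. The Poincar\'e residue sends a local generator of this line bundle to a meromorphic $m$-canonical form on $C^\nu$. Let $m\delta_q$ be the order of its pole at $q$. Then $(K_S+B)\cdot C=2\gamma-2+\sum_q\delta_q$.

To compute $\delta_q$, use the chart $V/G$ at $\nu(q)$, with $G$ trivial if $\nu(q)\in U$. Let $w_1,w_2$ be coordinates on $V$, and let $\beta$ be a reduced equation of the preimage of $B$. Since $V\to V/G$ is unramified outside $0$, the local generator pulls back to a unit times $(dw_1\wedge dw_2/\beta)^m$. Lift the branch of $C$ at $q$ to a branch in $V$. Choose a parameter $\tau$ on its normalization so that $\tau^e$ is a parameter at $q$, for some $e\geqslant1$. If the residue of $dw_1\wedge dw_2/\beta$ on this branch is a unit times $\tau^{-l}d\tau$, then
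$$\delta_q=1+(l-1)/e.$$
By adjunction for plane curves, $l$ is the conductor exponent of the branch plus its intersection number with the other branches of $\beta=0$.

In case (a), if $\nu(q)\in U$, then $e=1$ and $\delta_q=l\geqslant0$. If $\nu(q)\in E$, then $l\geqslant1$ and $\delta_q\geqslant1$. In case (b), if $\tE$ has two branches, then $l=1$ and $\delta_q=1$. If $\tE$ is smooth, then $l=0$, and $e=|G|$ because $G$ acts freely on $\tE\setminus\{0\}$. \qed

\begin{lemm}
If $U$ is Brody hyperbolic, then it has a model $(S,E)$ with $K_S+E$ ample.
\end{lemm}

\noi{\bf Proof} Let $C\not\subset E$ be an irreducible curve in any model. The Riemann surface $C^\nu\setminus\nu^{-1}(E)$ receives no non-constant holomorphic map from $\bC$, so its Euler characteristic is negative. Lemma 4a gives
\begin{equation}\label{pos}
(K_S+E)\cdot C+C^2>0\qquad\mbox{for every irreducible curve }C\not\subset E.
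\end{equation}

By Proposition 2a, $\bar\kappa(U)\geqslant0$. Apply Proposition 2c to a simple normal crossing compactification. By (\ref{pos}), the curve contracted at each step lies in the boundary, so each step again produces a model of $U$. We reach a model $(S,E)$ with $K_S+E$ semi-ample. Let $\pi:S\to Z$ be the associated morphism with connected fibers onto a normal variety.

If $\dim Z=1$, then a general fiber $C$ has $(K_S+E)\cdot C=C^2=0$, contradicting (\ref{pos}).

Suppose $\dim Z=0$, so that $K_S+E$ is torsion. Let $\sigma:S'\to S$ be its index one cover (cf. [KM], 5.19). It is unramified over the smooth locus of $S$, and $K_{S'}+E'\sim0$ for $E'=\sigma^{-1}(E)$. The surface $U'=\sigma^{-1}(U)$ is smooth and Brody hyperbolic. Let $S''\to S'$ be the minimal resolution, with exceptional curves $F_i$, and let $E''$ be the strict transform of $E'$. Then
$$K_{S''}+B\sim0,\qquad B=E''+\sum_i b_iF_i,\quad b_i\in\bZ.$$
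By minimality, $(\sum_ib_iF_i)\cdot F_k=-K_{S''}\cdot F_k-E''\cdot F_k\leqslant0$ for all $k$. Every singular point of $S'$ lies on $E'$, so the inequality is strict for some $F_k$ in each exceptional fiber. These fibers are connected and negative definite, and it follows that all $b_i$ are positive (cf. [KM], 3.41). Thus $B$ is a non-zero effective anticanonical divisor with support $S''\setminus U'$.

In particular $S''$ has Kodaira dimension $-\infty$. So it is either $\bP^2$ or fibered over a curve with general fiber $\bP^1$. In the latter case a general fiber has intersection number $2$ with $B$. In the former case $B$ is a cubic. We then take a tangent line if $B$ is smooth, and a general line through a multiple point otherwise. In all cases we obtain a smooth rational curve meeting $B$ in at most two points. Hence $U'$ contains a copy of $\bC^*$, a contradiction.

Therefore $\pi$ is birational. A curve $C$ contracted by $\pi$ has $(K_S+E)\cdot C=0$ and $C^2<0$, so it lies in $E$ by (\ref{pos}). Hence $\pi$ is an open embedding on $U$. The log canonical model $(Z,\pi_*E)$ is the required model. \qed

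\bs
\noi{\bf Proof of Theorem 3} Part (a) was obtained in Lemma 5. Let $(S,E)$ be the model found there, and embed $S$ in a projective space. Suppose (b) fails. By Proposition 1a, Lemma 1 and Ascoli's theorem, there are holomorphic maps $g_j:\Delta_{R_j}\to U$ converging locally uniformly to a non-constant map $g:\bC\to S$. As $U$ is Brody hyperbolic, $g^{-1}(E)$ is not empty.

Let $g(z_0)=p\in E$, and take the chart $V/G$ at $p$. On a small disc $W$ about $z_0$, the maps $g_j$ with $j$ large take values in $(V/G)\setminus E$, and within a fixed compact subset of $V/G$. They lift to maps $W\to V\setminus\tE$. A subsequence of the lifts converges to a lift $\tilde g$ of $g|_W$, with $\tilde g(z_0)=0$. We apply Hurwitz's theorem to the equation of each branch of $\tE$, and conclude that $\tilde g(W)$ lies in every branch.

It follows that $g^{-1}(E)$ is open, and hence equal to $\bC$. So $g$ takes values in an irreducible component $C$ of $E$, and lifts to $g^\nu:\bC\to C^\nu$. If $e(p)=\infty$, then $\tilde g$ would be constant. So $g^\nu$ omits the points $q$ with $e(\nu(q))=\infty$. If $e(p)<\infty$, then $g^\nu$ factors near $z_0$ through $\tE\to\tE/G$. So the multiplicities of $g^\nu$ over any other point $q$ are divisible by $e(\nu(q))$.

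Thus $g^\nu$ is an orbifold map to $C^\nu$ with the weights $e(\nu(q))$. Since $K_S+E$ is ample, Lemma 4b shows that this orbifold has negative Euler characteristic. Its universal cover is therefore $\Delta$. Lifting $g^\nu$ to $\Delta$ shows that $g$ is constant. This contradiction proves (b).

Finally, a multiple of $E$ is Cartier by Proposition 2b. So (c) follows from (b) and Proposition 1b. \qed

\bs
\begin{center}
{\bf \S4 The examples}
\end{center}

In this section $Q$ and $U$ are as in Theorem 1. The functions $s$, $s-1$, $s+1$, $x$, $y$, $Q$ embed $U$ as a closed subvariety of $(\bC^*)^6$.

\begin{lemm}
$U$ contains no translate of a subtorus of positive dimension.
\end{lemm}

\noi{\bf Proof} Otherwise there is a non-constant map $\bC^*\to U$ along which the six functions are monomials in the variable $\tau$. Since $s$ and $s-1$ are both monomials, $s$ is constant. Write $x=a\tau^p$ and $y=b\tau^q$, with $ab\neq0$ and $(p,q)\neq(0,0)$. Then
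$$Q=a^2\tau^{2p}+ab\,\tau^{p+q}+b^2\tau^{2q}+sa\,\tau^p-1.$$
We check that this is never a monomial.

If $p$, $q$ and $0$ are distinct, the largest and the smallest exponent each occur in exactly one term, so neither cancels. If $p=q\neq0$, the terms $sa\tau^p$ and $-1$ survive, because $s\neq0$. If $p=0$, the terms $b^2\tau^{2q}$ and $ab\tau^q$ survive. If $q=0$, then
$$Q=a^2\tau^{2p}+a(b+s)\tau^p+(b^2-1).$$
This is a monomial only when $s=-b$ and $b^2=1$, which is excluded because $s^2\neq1$. \qed

\ms
Regard $(x,y)$ as affine coordinates on $\bP^2$, with $x=X/Z$ and $y=Y/Z$. Then $U$ is the complement in $\bC\times\bP^2$ of the divisor
$$D=\{s(s^2-1)\,XYZ\,(X^2+XY+Y^2+sXZ-Z^2)=0\}.$$
For $0\leqslant\epsilon<1$ consider the projective line
$$L_\epsilon=\{s=-1+\epsilon,\ Y=Z\}.$$
On its affine part $Q=x(x+\epsilon)$. The line $L_0$ lies in $D$. For $\epsilon>0$, the line $L_\epsilon$ meets $D$ only at the three points $x=0,-\epsilon,\infty$.

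\begin{lemm}
(a). $D$ has normal crossings in a neighborhood $M$ of $L_0$.\\
(b). For $a\in\bC^*$ put $p_\epsilon(a)=(-1+\epsilon,a,1)$. Then $d_U(p_\epsilon(a),p_\epsilon(b))\to0$ as $\epsilon\to0^+$, for all $a,b\in\bC^*$.
\end{lemm}

\noi{\bf Proof} (a). At a point of $L_0$ with $x\in\bC^*$ we have $Q=x^2\neq0$. So the only component of $D$ through it is $s=-1$. At $(s,x,y)=(-1,0,1)$ the components are given by $s+1$, $x$ and $Q$. Their differentials there are $ds$, $dx$ and $2\,dy$, which are independent. At the remaining point, where $[X:Y:Z]=[1:0:0]$, the components are given by the local coordinates $s+1$, $Y/X$ and $Z/X$.

(b). Since $Q=x(x+\epsilon)$ on $L_\epsilon$, the map $z\mapsto p_\epsilon(e^z)$ sends the half-plane ${\rm Re}\,z>\log\epsilon$ into $U$. These half-planes exhaust $\bC$ as $\epsilon\to0$. So the Poincar\'e distance in them between fixed logarithms of $a$ and $b$ tends to zero. \qed

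\bs
\noi{\bf Proof of Theorem 1} (a). By Lemma 6 and Theorem 2, $U$ is complete hyperbolic. So is $\bC\setminus\{0,1\}$, and hence so is the product $U_n$.

(b). Suppose that $U_n$ is hyperbolically embedded in a compact complex space $\overline U$. The inclusion of a slice $U\times\{{\rm point}\}$ in $U_n$ does not increase Kobayashi distances. Hence $U$ is also hyperbolically embedded in $\overline U$. By Lemma 7a and Proposition 1c, the inclusion of $M\setminus D$ in $U$ extends to a holomorphic map $\phi:M\to\overline U$.

For $a\in\bC^*$, the points $p_\epsilon(a)$ converge in $\overline U$ to $\phi(p_0(a))$. By Lemma 7b and the definition of a hyperbolic embedding, this limit does not depend on $a$. So $\phi$ maps $L_0$ to a single point.

Choose a neighborhood $W$ of that point which is isomorphic to an analytic subset of a ball. Since $L_0$ is compact, $L_\epsilon\subset\phi^{-1}(W)$ for small $\epsilon>0$. By the maximum principle, $\phi$ is constant on $L_\epsilon$. But all except three points of $L_\epsilon$ lie in $M\setminus D$, where $\phi$ is injective. This contradiction proves (b). \qed

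\bs
\begin{center}
{\bf \S5 Consequences}
\end{center}

\noi{\bf Proof of Corollary 1} A hyperbolic smooth affine curve is hyperbolically embedded in its smooth completion, since its Poincar\'e metric dominates a smooth metric there. Theorem 3 covers $n=2$. Theorem 1 gives a complete hyperbolic counterexample for each $n\geqslant3$. \qed

\bs
\noi{\bf Proof of Corollary 2} If $D$ is a union of hyperplanes with a common point, then a general line through that point gives a copy of $\bC$ in the complement. So in both cases we may choose coordinates in which $D$ contains the $n+1$ coordinate hyperplanes. Then $\bP^n\setminus D=\{x\in(\bC^*)^n:P(x)\neq0\}$ for some polynomial $P$. The map $x\mapsto(x,P(x))$ embeds this set as a closed subvariety of $(\bC^*)^{n+1}$, and Theorem 2 applies. \qed

\bs
\begin{center}
{\bf References}
\end{center}

\ms\noi
[Br] Brody, R., Compact manifolds and hyperbolicity, Trans. Amer. Math. Soc. 235 (1978), 213--219.

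\ms\noi
[CE] Cherry, W., Eremenko, A., Landau's theorem for holomorphic curves in projective space and the Kobayashi metric on hyperplane complements, Pure Appl. Math. Q. 7 (2011), 199--221.

\ms\noi
[ES] Eremenko, A., Sodin, M., The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory, St. Petersburg Math. J. 3 (1992), 109--136.

\ms\noi
[Fn] Fujino, O., Minimal model theory for log surfaces, Publ. Res. Inst. Math. Sci. 48 (2012), 339--371.

\ms\noi
[Fj] Fujita, T., On Zariski problem, Proc. Japan Acad. Ser. A 55 (1979), 106--110.

\ms\noi
[Gr] Green, M., The hyperbolicity of the complement of $2n+1$ hyperplanes in general position in $P_n$, and related results, Proc. Amer. Math. Soc. 66 (1977), 109--113.

\ms\noi
[H] H\"ormander, L., The analysis of linear partial differential operators I, Springer-Verlag, Berlin, 1983.

\ms\noi
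[JL] Javanpeykar, A., Levin, A., Urata's theorem in the logarithmic case and applications to integral points, arXiv:2002.11709.

\ms\noi
[Ki] Kiernan, P., Extensions of holomorphic maps, Trans. Amer. Math. Soc. 172 (1972), 347--355.

\ms\noi
[Ko] Kobayashi, S., Hyperbolic complex spaces, Springer-Verlag, Berlin, 1998.

\ms\noi
[KM] Koll\'ar, J., Mori, S., Birational geometry of algebraic varieties, Cambridge University Press, Cambridge, 1998.

\ms\noi
[L] Lang, S., Introduction to complex hyperbolic spaces, Springer-Verlag, New York, 1987.

\ms\noi
[LZ] Lu, S., Zhang, D.-Q., Positivity criteria for log canonical divisors and hyperbolicity, J. Reine Angew. Math. 726 (2017), 173--186.

\ms\noi
[MS] Miyanishi, M., Sugie, T., Affine surfaces containing cylinderlike open sets, J. Math. Kyoto Univ. 20 (1980), 11--42.

\ms\noi
[Sv] Svaldi, R., Hyperbolicity for log canonical pairs and the cone theorem, Selecta Math. 25 (2019).

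\ms\noi
[Y] Yamanoi, K., Bloch's principle for holomorphic maps into subvarieties of semi-abelian varieties, preprint, 2023.

\ms\noi
[Za] Zaidenberg, M., On hyperbolic embedding of complements of divisors and the limiting behavior of the Kobayashi--Royden metric, Math. USSR Sb. 55 (1986), 55--70.

\end{document}
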